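\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\widetilde X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Product atoms without rectangle decompositions]{Product Hardy space atoms without rectangle decompositions on spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

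\subjclass[2020]{Primary 42B30; Secondary 42B35, 43A85, 42C40}
\keywords{Product Hardy spaces, spaces of homogeneous type, atoms, product BMO, random partitions}

\begin{abstract}
An atom of a product Hardy space is traditionally required to split into pieces, attached to rectangles, that obey size conditions of their own. We prove an atomic decomposition, on any finite product of spaces of homogeneous type, in which atoms are defined by support, size and cancellation alone. The sides of the underlying rectangles are drawn from prescribed families, and the atoms are bounded in $H^p$ if and only if no chain in these families forms a thin tube. Dyadic cubes always qualify. The family of all balls qualifies exactly when the measure distance is comparable to a metric. In particular, on $\R\times\dots\times\R$ the size conditions on the pieces of a Chang--Fefferman atom are superfluous, and the product BMO norm is a mean oscillation over open sets. The proof uses random partitions in place of Journ\'e's lemma.
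\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Han, Li, Pereyra and Ward \cite{HLPW} gave an atomic decomposition of the wavelet Hardy space $H^p(X_1\times X_2)$ introduced in \cite{HLW}. In this paper we prove a decomposition for any number of factors, with atoms that need no further splitting, and we determine for which families of rectangles this is possible.

A \emph{space of homogeneous type} $(X,d,\mu)$ carries a quasi-metric $d$ and a Borel-regular measure $\mu$ such that balls are measurable and $0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty$. As in \cite{HLPW}, we assume $\mu(X)=\infty$. We call $\omega$ an \emph{upper dimension} if $\mu(B(x,\lambda r))\le C\lambda^\omega\mu(B(x,r))$ for $\lambda\ge1$. We write $\X=X_1\times\dots\times X_n$, and use $\mu$ also for the product measure.

The theorem of \cite{HLPW} concerns $n=2$ and $p_0<p\le1<q<\infty$, where $p_0=\max_i\omega_i/(\omega_i+\eta_i)$ and $\eta_i$ is the H\"older exponent of the Auscher--Hyt\"onen wavelets on $X_i$. Its atoms, like those of Chang and Fefferman, have a support condition and a size condition relative to an open set $\Omega$. They must also split as $a=\sum a_R$ over the maximal dyadic rectangles of $\Omega$, with each $a_R$ supported in a dilate of $R$ and of mean zero in each variable. For $q\ge2$, and apart from enlargement parameters, the pieces must satisfy
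\begin{equation}\label{feff}
\sum_R\|a_R\|_q^q\lesssim\mu(\Omega)^{1-q/p}.
\end{equation}
One-parameter atoms have no such requirement, and we ask whether product atoms need it.

The answer is expressed through the \emph{measure distance}
\[
\rho(x,y)=\inf\{\mu(B):B\text{ is a ball containing }x,y\}\quad(x\ne y),\qquad\rho(x,x)=0.
\]
Let $\alpha(X)\in(0,\infty]$ be the supremum of those $\alpha$ for which $\rho^\alpha$ is comparable to a metric, and put
\[
p_*=\max_i\frac1{1+\alpha(X_i)}.
\]
We shall see that $p_*\le p_0$. The space $H^p(\X)$, $p_*<p\le1$, is defined by a wavelet square function in Section~\ref{sec:hardy}.

\begin{definition}
A \emph{chain} is a finite sequence of sets in which consecutive sets meet. Let $\cB$ be a family of measurable subsets of $X$ of positive finite measure. It is a \emph{family of cells} if $\diam_\rho B\le C\mu(B)$ for all $B\in\cB$. It is \emph{tube-free} if there is $\Lambda$ such that
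\[
\diam_\rho U\le\Lambda\mu(U)
\]
whenever $U$ is the union of a chain in $\cB$. A \emph{covering collection} is a finite collection of tube-free families such that every ball lies in a set of comparable measure from one of the families.
\end{definition}

Balls and dyadic cubes are cells. The intervals of $\R$ are tube-free, but the discs of $\R^2$ are not. Every space of homogeneous type has a covering collection, formed by adjacent dyadic systems.

A set $F$ \emph{splits} a set $B$ if $B$ meets both $F$ and its complement. A product $F_1\times\dots\times F_n$ splits a rectangle $B_1\times\dots\times B_n$ if $F_i$ splits $B_i$ for every $i$.

\begin{definition}\label{def:atom}
A function $a$ on $\X$ is a \emph{$(p,q)$-atom with sides in $\cB_1,\dots,\cB_n$} if there is a countable family $\cP$ of rectangles $B_1\times\dots\times B_n$, $B_i\in\cB_i$, whose union $\Omega$ has finite measure, such that:
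\begin{enumerate}
\item (Support) $a$ vanishes off $\Omega$.
\item (Size) $\|a\|_q\le\mu(\Omega)^{1/q-1/p}$.
\item (Cancellation) $\int_Fa\,d\mu=0$ for every product $F$ of bounded measurable sets that splits no rectangle of $\cP$.
\end{enumerate}
\end{definition}

For $n=1$ and a single ball this is a Coifman--Weiss atom. A \emph{particle} on a rectangle $P$ is an $L^q$ function that vanishes off $P$ and has integral zero in each variable. Every $L^q$-limit of finite sums of particles on rectangles of $\cP$ satisfies (1) and (3), however large the individual particles are.

\begin{main}
Let $\X$ be a product of $n\ge1$ spaces of homogeneous type, and let $p_*<p\le1<q<\infty$.
\begin{enumerate}
\item[(i)] If $\cB_1,\dots,\cB_n$ are tube-free, then the $(p,q)$-atoms with sides in these families form a bounded subset of $H^p(\X)$.
\item[(ii)] Let $\cB_1,\dots,\cB_n$ be families of cells, each having a member that supports a nonzero bounded function of integral zero. If one of the families is not tube-free, then these atoms do not form a bounded subset of $H^p(\X)$.
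\item[(iii)] Fix a covering collection on each factor, and consider the $(p,q)$-atoms whose sides, in each variable, come from one family of that collection. Then $H^p(\X)$ consists exactly of the $H^p$-convergent sums $f=\sum_j\lambda_ja_j$ of such atoms with $\sum_j|\lambda_j|^p<\infty$, and
\[
\|f\|_{H^p}\sim\inf\Big(\sum_j|\lambda_j|^p\Big)^{1/p}.
\]
If also $f\in L^r(\X)$ with $1<r<\infty$, the decomposition may be chosen to converge unconditionally in $L^r$.
\end{enumerate}
\end{main}

We draw three corollaries. The first settles when the sides may be arbitrary balls.

\begin{corA}
The $(p,q)$-atoms whose sides are arbitrary balls are bounded in $H^p(\X)$ if and only if each $\rho_i$ is comparable to a metric, and in that case they generate $H^p(\X)$. In particular, for $\X=\R\times\dots\times\R$, $1/2<p\le1<q<\infty$ and $A\in C_c^\infty(\R^n)$,
\begin{equation}\label{holder}
\|\partial_1\cdots\partial_nA\|_{H^p}\le C\,|\supp A|^{1/p-1/q}\,\|\partial_1\cdots\partial_nA\|_q ,
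\end{equation}
and $H^p$ is generated by the functions $\partial_1\cdots\partial_nA$ with $\|\partial_1\cdots\partial_nA\|_q\le|\supp A|^{1/q-1/p}$.
\end{corA}

Thus the size conditions on the rectangle atoms of \cite{HLPW} can be deleted when both measure distances are comparable to metrics. This covers the line with any doubling measure, the Bessel half-line, $\mathbb Z$, ultrametric spaces, and $1$-Ahlfors regular metric spaces.

\begin{corB}
For $p_*<p\le1$, the space $H^p(\X)$ does not depend on the wavelet bases. The atomic space in \textup{(iii)} depends neither on $q$ nor on the covering collections.
\end{corB}

For the last corollary let $1<s<\infty$ and $b\in L^s(\X)$, and put
\[
\|b\|_{\mathrm{CMO}^p}=\sup\Big\{\Big|\int fb\,d\mu\Big|:f\in L^{s'}(\X),\ \|f\|_{H^p}\le1\Big\}.
\]
For $p=1$ this is the product BMO norm.

\begin{corC}
Fix covering collections as in \textup{(iii)}. For $b\in L^s(\X)$,
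\begin{equation}\label{osc}
\|b\|_{\mathrm{CMO}^p}\sim\sup_{\cP}\ \mu(\Omega)^{1-1/p}\inf_g\Big(\frac1{\mu(\Omega)}\int_\Omega|b-g|^s\,d\mu\Big)^{1/s}.
\end{equation}
Here $\cP$ runs over the finite families of rectangles allowed in \textup{(iii)}, $\Omega=\bigcup\cP$, and $g\in L^s(\Omega)$ runs over the functions that on each $P\in\cP$ are sums of functions independent of one of the variables. On $\R\times\dots\times\R$ one may instead take the supremum over all open sets $\Omega$ of finite measure, and the infimum over the solutions of $\partial_1\cdots\partial_ng=0$ in $\Omega$.
\end{corC}

Two examples show that natural variants fail. Cancellation on the components of all one-variable slices of $\Omega$ cannot replace (3), even on $\R\times\R$. For three factors, \eqref{feff} cannot replace the absence of tubes, so the definition in \cite{HLPW} does not extend verbatim to more factors.

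Section~\ref{sec:context} discusses earlier work, and Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:hardy} contains the key estimate. In Section~\ref{sec:atomic} we prove the corollaries and the Main Theorem, and give the examples. Constants in $\lesssim$ and $\sim$ may depend on $n$, the exponents, the spaces, the wavelet bases and the constants $\Lambda$. We write $\chi_E$ for the indicator of $E$.

\section{Context and significance}\label{sec:context}

Carleson's example \cite{Ca} shows that atoms on single rectangles do not generate product $H^1$. Chang and Fefferman \cite{CF} used atoms on open sets, decomposed into elementary particles. Condition \eqref{feff} goes back to R.~Fefferman \cite{F}. It is exploited through Journ\'e's covering lemma \cite{J}, which was extended to more parameters by Pipher \cite{P} and to spaces of homogeneous type by Han, Li and Lin \cite{HLL}.

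The closest results are those of \cite{HLPW} and of He, Yang and Zheng \cite{HYZ}. The latter removed the enlargement parameters. Both treat two factors and $p>p_0$, and both rely on Journ\'e's lemma. Li, Liang, Wick and Wu \cite{LLWW} recently characterized $H^1$ by maximal functions for any number of factors.

For dyadic martingales the particles are orthogonal projections of the atom and need no separate estimate, as in Bernard's work \cite{Be}. The case of the Main Theorem in which all families are dyadic is close to the dyadic structure theorem of \cite{KLPW}. The main new content is (i) for overlapping sides, where the atom exercises no control over its particles, together with the converse (ii). We know of no earlier proof of \eqref{holder} or of the Euclidean form of \eqref{osc}, even for $n=2$.

On a factor such as $\R^2$, dilated cubes are not tube-free. There (i) does not apply directly to the atoms of \cite{HLPW}, and (ii) shows that some extra condition on them is unavoidable. Remark~\ref{rem} gives such a condition, valid for every $n$.

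Ranges of $p$ governed by a metrization index appear in the one-parameter theory of Alvarado and Mitrea \cite{AM}. For $((0,\infty),|\cdot|,x^{2\lambda}dx)$ with $\lambda>0$ one has $p_*=1/2$, whereas $p_0\ge(2\lambda+1)/(2\lambda+2)$. For $\R^d$ one has $p_*=d/(d+1)$, the classical limit for atoms with a single vanishing moment. We do not treat $p\le p_*$.

The idea behind (i) is the following. Suppose $\Omega$ fills a fraction $\epsilon$ of a rectangle $R$. A random product partition, whose cells are $2^{j}$ times smaller than $R$ in measure, splits a rectangle of $\cP$ near $R$ with probability $O(2^j\epsilon)$. When nothing is split, the corresponding part of a test function on $R$ is invisible to the atom. Only details at depth about $\log_2(1/\epsilon)$ and beyond survive, and H\"older continuity makes them small. Cutting at a random level of a distance function is a standard device, see \cite{LN}, and averaging over random grids was brought into this subject in \cite{NTV}. Our proof of the decomposition in (iii) follows \cite{CF} and \cite{HLPW}.

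\section{Preliminaries}\label{sec:prelim}

\subsection{The measure distance and dyadic cubes}
By Mac\'{\i}as and Segovia \cite[Theorems 2 and 3]{MS}, $\rho$ is a quasi-metric inducing the topology of $X$, and some power of $\rho$ is comparable to a metric. Passing to a comparable quasi-metric, we may assume that the sets $\Delta(x,t)=\{y:\rho(x,y)<t\}$ are open. Moreover,
\begin{equation}\label{normal}
\rho(x,y)\sim\mu\big(B(x,d(x,y))\big)\quad(x\ne y),\qquad \mu(\Delta(x,t))\sim t+\mu(\{x\}).
\end{equation}
Thus $(X,\rho,\mu)$ is of homogeneous type. Each $\Delta(x,t)$ lies in a $d$-ball of comparable measure. Indeed, either it is a single isolated point, or one can take $B(x,2s)$ with $s=\sup_{y\in\Delta(x,t)}d(x,y)$.

By \cite[Theorem 4.1]{HK}, there are finitely many dyadic systems on $X$ such that every ball lies in a cube of comparable measure from one of them. The union of a chain of cubes from one system is a cube. Hence these systems form a covering collection.

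\begin{lemma}\label{lem:balls}
The family of all balls is tube-free if and only if $\rho$ is comparable to a metric.
\end{lemma}

\begin{proof}
Let $x,y$ lie in the union $U$ of a chain of balls, and join them by a shortest chain $(B_l)$ of these balls. Non-consecutive members are disjoint, so $\sum\mu(B_l)\le2\mu(U)$. If $\rho$ is comparable to a metric, then $\rho(x,y)\lesssim\sum\mu(B_l)$, as required.

Conversely, given distinct points $x_0,\dots,x_L$, choose balls containing $x_{l-1},x_l$ of measure $\lesssim\rho(x_{l-1},x_l)$. If balls are tube-free, then $\rho(x_0,x_L)\lesssim\sum_l\rho(x_{l-1},x_l)$. The infimum of these sums is therefore a metric comparable to $\rho$.
\end{proof}

\subsection{Orthonormal bases and cut-off functions}
Let $\rho^\alpha$ be comparable to a metric. Truncating that metric gives, for all $x$ and $t$, a \emph{cut-off} $0\le\zeta\le1$ which equals $1$ on $\Delta(x,t)$, vanishes off $\Delta(x,Ct)$, and satisfies $|\zeta(y)-\zeta(y')|\lesssim(\rho(y,y')/t)^\alpha$.

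\begin{definition}
For such $\alpha$, a \emph{wavelet basis of order $\alpha$} is a real orthonormal basis $\{\psi_I\}$ of $L^2(X)$, together with measurable sets $E_I$ and points $x_I\in E_I$, with the following properties. Write $|I|=\mu(E_I)$.
\begin{enumerate}
\item $E_I\subset\Delta(x_I,C|I|)$, and the sets $E_I$ with $t\le|I|<2t$ have overlap bounded independently of $t$.
\item $\int\psi_I\,d\mu=0$, and for every $N$, with $W_I=|I|^{-1/2}(1+\rho(\cdot,x_I)/|I|)^{-N}$,
\[
|\psi_I|\le C_NW_I,\qquad|\psi_I(x)-\psi_I(y)|\le C_N\Big(\frac{\rho(x,y)}{|I|}\Big)^\alpha\big(W_I(x)+W_I(y)\big).
\]
\end{enumerate}
\end{definition}

A basis of order $\alpha$ also has every smaller order. We recall the wavelets of Auscher and Hyt\"onen \cite[Theorem 7.1]{AH}. They form an orthonormal basis of mean-zero functions. A wavelet of level $k$ is attached to a dyadic cube $E_I$ of generation $k+1$, with centre $x_I$, which is not the only child of its parent. For fixed $\delta,a,c>0$ it satisfies
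\[
|\psi_I(x)|\lesssim|I|^{-1/2}\exp\big(-c\,(d(x,x_I)/\delta^k)^a\big).
\]
For $d(x,y)\le\delta^k$, the difference $|\psi_I(x)-\psi_I(y)|$ obeys the same bound multiplied by $(d(x,y)/\delta^k)^\eta$. When $d$ is a metric, every $\eta<1$ can be achieved, by Hyt\"onen and Tapiola \cite{HT}.

\begin{lemma}\label{lem:exist}
The Auscher--Hyt\"onen wavelets form a wavelet basis of order $\eta/\omega$, so that $p_*\le p_0$. Wavelet bases of every order $\alpha<\alpha(X)$ exist.
\end{lemma}

\begin{proof}
Doubling and \eqref{normal} give
\begin{equation}\label{drho}
\min\{1,d(x,y)/r\}^\omega\lesssim\rho(x,y)/\mu(B(x,r)).
\end{equation}
For $u\ne v$, \cite[Lemma 3.8]{HLW} provides $0\le h_{uv}\le1$ which equals $1$ at $u$, vanishes off $B(u,d(u,v))$, and satisfies $|h_{uv}(x)-h_{uv}(y)|\lesssim(d(x,y)/d(u,v))^\eta$. By \eqref{drho}, the expression
\[
\sup_{u\ne v}\rho(u,v)^{\eta/\omega}|h_{uv}(x)-h_{uv}(y)|
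\]
is a metric comparable to $\rho^{\eta/\omega}$.

Each $E_I$ has at most a fixed fraction, less than one, of the measure of its parent. So the measures of the $E_I$ through a point decrease geometrically, which gives (1). Both $\rho(x,x_I)/|I|$ and $|I|/\mu(B(x,\delta^k))$ are $O((1+d(x,x_I)/\delta^k)^\omega)$. Hence (2) follows from \eqref{drho} and the exponential decay.

Finally, let $\alpha<\alpha'<\alpha(X)$, and let $\sigma$ be a metric comparable to $\rho^{\alpha'}$. By \eqref{normal}, $(X,\sigma,\mu)$ has upper dimension $1/\alpha'$, and its measure distance is comparable to $\rho$. Apply \cite{HT} to this space with $\eta=\alpha/\alpha'$.
\end{proof}

\subsection{Product setting}
Let $M$ be the maximal operator over the sets $\Delta(x,t)$, and $M_s$ the maximal operator over their products. Both satisfy the Fefferman--Stein inequality on $L^r(\ell^2)$, $1<r<\infty$; see \cite{GLY} for $M$, and iterate for $M_s$.

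We use the following \emph{tensor principle}. If the linear maps $T_i:L^r(X_i)\to L^r(X_i;\ell^2)$ are bounded, then $T_1\otimes\dots\otimes T_n$ maps $L^r(\X)$ to $L^r(\X;\ell^2)$ with norm $\lesssim\prod\|T_i\|$. Indeed, each $T_i$ extends to Hilbert-valued functions by the Marcinkiewicz--Zygmund theorem, and Fubini's theorem lets us apply the $T_i$ one at a time.

For $R=(I_1,\dots,I_n)$ we write $\psi_R=\psi_{I_1}\otimes\dots\otimes\psi_{I_n}$, $E_R=\prod E_{I_i}$ and $|R|=\mu(E_R)$, and similarly for other indexed objects.

\section{Product Hardy spaces, key auxiliary results and theorem}\label{sec:hardy}

\subsection{Hardy spaces via wavelets}
Let $p_*<p\le1$. By Lemma~\ref{lem:exist}, we can fix on each factor a wavelet basis of some order $\alpha>1/p-1$.

\begin{definition}
For a formal series $f=\sum_Rc_R\psi_R$ put
\[
Sf=\Big(\sum_R|c_R|^2|R|^{-1}\chi_{E_R}\Big)^{1/2},\qquad\|f\|_{H^p}=\|Sf\|_p .
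\]
The space $H^p(\X)$ consists of the series for which this is finite. A function in $L^r$, $1<r<\infty$, is identified with the series having coefficients $c_R=\langle f,\psi_R\rangle$.
\end{definition}

This is a quasi-Banach space in which finite sums are dense and the coefficients are continuous functionals. For $n=2$ and $p>p_0$ we may use the Auscher--Hyt\"onen bases, and the quasi-norm is then that of \cite{HLW,HLPW}.

\subsection{Bump systems and the decomposition of wavelets}
A \emph{bump system} on $X$ is a countable family of real functions $\phi_I$, with points $x_I$ and integers $k_I$, having the following properties. We have $\mu(\{x_I\})\le2^{k_I}$, and $\rho(x_I,x_J)\ge2^k$ whenever $I\ne J$ and $k_I=k_J=k$. Each $\phi_I$ vanishes off $\Delta_I=\Delta(x_I,2^{k_I})$, has integral zero, and satisfies
\[
|\phi_I|\le2^{-k_I},\qquad|\phi_I(x)-\phi_I(y)|\le2^{-k_I}\big(2^{-k_I}\rho(x,y)\big)^\alpha .
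\]
Given a bump system on each factor, put
\[
Gf=\Big(\sum_R|\langle f,\phi_R\rangle|^2\chi_{\Delta_R}\Big)^{1/2}.
\]
All constants below are independent of the bump systems.

\begin{lemma}\label{lem:LP}
For $1<r<\infty$ we have $\|Gf\|_r\lesssim\|f\|_r$.
\end{lemma}

\begin{proof}
By the tensor principle we may take $n=1$, and we may assume that the system is finite. Cancellation and regularity give
\[
2^{(k_I+k_J)/2}|\langle\phi_I,\phi_J\rangle|\lesssim2^{-|k_I-k_J|(\alpha+1/2)},
\]
and the left side vanishes unless $\Delta_I$ meets $\Delta_J$. For given $I$ and $k$, this happens for $O(1+2^{k_I-k})$ indices $J$ with $k_J=k$. Schur's test with weights $2^{k_J/2}$ yields $\sum_I2^{k_I}|\langle f,\phi_I\rangle|^2\lesssim\|f\|_2^2$.

Let $\zeta_I$ be a cut-off equal to $1$ on $\Delta_I$. The operator with the $\ell^2$-valued kernel $(\zeta_I(x)\phi_I(y))_I$ is thus bounded on $L^2$. Only indices with $2^{k_I}\gtrsim\rho(x,y)$ contribute to this kernel, and only $O(1)$ of them at each level. So the kernel is $O(\rho(x,y)^{-1})$ and satisfies the standard H\"older estimates of order $\alpha$ in both variables. The vector-valued Calder\'on--Zygmund theorem \cite{GLY} finishes the proof.
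\end{proof}

The next lemma is a version of the decomposition in \cite[Section 4.2]{HLPW}, which goes back to Nagel and Stein \cite{NS}.

\begin{lemma}\label{lem:blocks}
There are countably many products of bump systems $\{\phi_{R,\nu}\}_{R\in\mathcal I_\nu}$, and numbers $w_\nu>0$ and $L_\nu\ge1$, such that
\[
\psi_R=|R|^{1/2}\sum_{\nu:\,R\in\mathcal I_\nu}w_\nu\phi_{R,\nu}
\]
in every $L^r$, $1<r<\infty$. Moreover $E_R\subset\Delta_{R,\nu}$, $\mu(\Delta_{R,\nu})\le L_\nu|R|$, and $\sum_\nu L_\nu^Nw_\nu^s<\infty$ for all $N,s>0$.
\end{lemma}

\begin{proof}
It suffices to treat one factor and take products. Let $\zeta_\ell$ be a cut-off equal to $1$ on $\Delta(x_I,2^\ell|I|)$. Put
\[
m_\ell=\frac{\int\zeta_\ell\psi_I\,d\mu}{\int\zeta_\ell\,d\mu},\qquad g_\ell=\zeta_\ell(\psi_I-m_\ell)\quad(\ell\ge0),\qquad g_{-1}=0.
\]
Since $\psi_I$ has mean zero and rapid decay, $m_\ell=O(2^{-\ell N}|I|^{-1/2})$ for every $N$, and $g_\ell\to\psi_I$ in $L^r$. For $\ell\ge1$,
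\[
g_\ell-g_{\ell-1}=(\zeta_\ell-\zeta_{\ell-1})\psi_I-m_\ell\zeta_\ell+m_{\ell-1}\zeta_{\ell-1},
\]
and the first term vanishes on $\Delta(x_I,2^{\ell-1}|I|)$. Thus $g_\ell-g_{\ell-1}$ is $|I|^{1/2}\epsilon_\ell$ times a bump on a set $\Delta(x_I,2^k)\supset E_I$ with $2^k\sim2^\ell|I|$. Here $\epsilon_\ell$ can be taken independent of $I$, and $\epsilon_\ell=O(2^{-\ell N})$ for every $N$.

For fixed $\ell$ and $k$, the bounded overlap of the $E_I$ shows that $O(2^\ell)$ of the centres lie within distance $2^k$ of a given one. A greedy colouring divides the bumps with given $\ell$ into $O(2^\ell)$ bump systems. For these we set $w_\nu=\epsilon_\ell$ and $L_\nu=C2^\ell$.
\end{proof}

Let $G_\nu$ be the square function of the $\nu$-th system. For $f\in L^r$, Lemma~\ref{lem:blocks} gives
\begin{equation}\label{dom}
Sf\le\sum_\nu w_\nu G_\nu f,\qquad\text{and hence}\qquad\|Sf\|_r\lesssim\|f\|_r .
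\end{equation}
Also $\sum_R|c_R||R|^{1/2}|\langle g,\phi_{R,\nu}\rangle|\le\int S(\sum_Rc_R\psi_R)\,G_\nu g\,d\mu$. By duality, for every $\cF\subset\mathcal I_\nu$,
\begin{equation}\label{syn}
\Big\|\sum_{R\in\cF}c_R|R|^{1/2}\phi_{R,\nu}\Big\|_r\lesssim\Big\|S\Big(\sum_{R\in\cF}c_R\psi_R\Big)\Big\|_r .
\end{equation}
When the right side is finite, the series converges unconditionally, by dominated convergence. Summing over $\nu$, we see that every series with $Sf\in L^r$ converges unconditionally in $L^r$, and that its sum has norm $\lesssim\|Sf\|_r$. The wavelet series of $f\in L^r$ converges to $f$, since this holds on $L^2\cap L^r$.

\subsection{Random partitions and the key estimate}

\begin{theorem}\label{thm:key}
Let $\cB_1,\dots,\cB_n$ be tube-free, and let $\cP$ be a countable family of rectangles with sides in these families, whose union $\Omega$ has finite measure. Suppose $a\in L^q(\X)$, $1<q<\infty$, satisfies \textup{(1)} and \textup{(3)} of Definition~\ref{def:atom}. If $0<p\le1$ and $\alpha>1/p-1$, then
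\[
\|Ga\|_p\lesssim\mu(\Omega)^{1/p-1/q}\|a\|_q .
\]
\end{theorem}

The absence of tubes enters through the following lemma.

\begin{lemma}\label{lem:cut}
Let $\cB$ be a countable tube-free family in $X$, and let $m_0\in\mathbb Z$. For $\tau\in(0,1)$ and integers $l\le m_0$ there are measurable partitions $\Pi_l^\tau$ of $X$ with the following properties.
\begin{enumerate}
\item[(a)] $\Pi_{l-1}^\tau$ refines $\Pi_l^\tau$. The members of $\Pi_l^\tau$ have $\rho$-diameter $\lesssim2^l$, and only finitely many of them meet a given bounded set.
\item[(b)] For every $\cF\subset\cB$,
\[
\big|\{\tau:\text{a member of }\Pi_l^\tau\text{ splits some }B\in\cF\}\big|\lesssim2^{-l}\mu\Big(\bigcup_{B\in\cF}B\Big).
\]
\end{enumerate}
The constants do not depend on $m_0$.
\end{lemma}

\begin{proof}
Let $N_m$ be a maximal $2^m$-separated set for $\rho$. For $z\in N_m$ define $u_{m,z}=0$ on $\Delta(z,2^m)$. At any other point $x$, let $u_{m,z}(x)$ be the smaller of $2^m$ and $\inf\sum_i\mu(B_i)$. The infimum is over chains in $\cB$ whose first member meets $\Delta(z,2^m)$ and whose last member contains $x$.

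There are countably many chains, so $u_{m,z}$ is measurable. Appending a set to a chain shows that
\begin{equation}\label{lip}
|u_{m,z}(x)-u_{m,z}(y)|\le\mu(B)\qquad(x,y\in B\in\cB).
\end{equation}
Since $\cB$ is tube-free, $u_{m,z}=2^m$ off $\Delta(z,C2^m)$. Hence the sets $U_{m,z}^\tau=\{u_{m,z}<\tau2^m\}$ satisfy
\[
\Delta(z,2^m)\subset U_{m,z}^\tau\subset\Delta(z,C2^m).
\]
For each $m$ they form a locally finite cover of $X$. Let $\Pi_l^\tau$ be the partition generated by the sets $U_{m,z}^\tau$ with $l\le m\le m_0$ and $z\in N_m$. This gives (a).

For (b), we may assume that $\cF$ is finite and that its members have measure at most $2^l$. Select disjoint sets $B_\nu\in\cF$ greedily, in order of decreasing measure. Every $B\in\cF$ then meets some $B_\nu$ with $\mu(B)\le\mu(B_\nu)$. Let $C_\nu$ be the union of the sets associated in this way with $B_\nu$.

By \eqref{lip}, each $u_{m,z}$ oscillates by at most $3\mu(B_\nu)$ on $C_\nu$. So $U_{m,z}^\tau$ splits $C_\nu$ only for $\tau$ in an interval of length $3\cdot2^{-m}\mu(B_\nu)$. Also $\diam_\rho C_\nu\lesssim2^l$. Therefore, for each $m\ge l$, only $O(1)$ of the functions $u_{m,z}$ are nonconstant on $C_\nu$. The set in (b) thus has measure
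\[
\lesssim\sum_\nu\sum_{m\ge l}2^{-m}\mu(B_\nu)\lesssim2^{-l}\mu\Big(\bigcup_{B\in\cF}B\Big).\qedhere
\]
\end{proof}

On a bounded set, $\Pi_l^\tau$ is described by finitely many inequalities $u_{m,z}<\tau2^m$. The quantities below are therefore measurable in $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By monotone convergence we may assume that the bump systems are finite. Choose $m_0$ larger than all the $k_I$. In each factor apply Lemma~\ref{lem:cut} to the sides of the rectangles of $\cP$. Let $1<r\le q$, to be fixed at the end.

\smallskip
\emph{Step 1: expansion of the bumps.} Consider one factor and a fixed $\tau$. Let $\E_l$ be the conditional expectation for $\Pi_l^\tau$, taken to be zero on null members, and let $D_l=\E_l-\E_{l+1}$. With $k=k_I$, put
\[
\phi_I^0=\E_k\phi_I,\qquad\phi_I^j=D_{k-j}\phi_I\quad(j\ge1).
\]
By Lemma~\ref{lem:cut}(a) and the regularity of $\phi_I$,
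\[
\phi_I=\sum_{j\ge0}\phi_I^j\quad\text{in }L^\infty,\qquad\|\phi_I^j\|_\infty\lesssim2^{-k}2^{-j\alpha}.
\]
Moreover, $\phi_I^j$ is a finite linear combination of indicators of members of $\Pi_{k-j}^\tau$ contained in $\Delta_I^*=\Delta(x_I,C2^k)$.

Let $T_jf=(\langle f,\phi_I^j\rangle\chi_{\Delta_I})_I$. For $j\ge1$ and $x\in\Delta_I$,
\[
|\langle f,\phi_I^j\rangle|=|\langle D_{k-j}f,\phi_I^j\rangle|\lesssim2^{-j\alpha}M(D_{k-j}f)(x).
\]
The sets $\Delta_I$ of one level have bounded overlap. The Fefferman--Stein inequality and Burkholder's square function inequality \cite{Bu}, which holds for every filtration, give
\[
\|T_jf\|_{L^r(\ell^2)}\lesssim2^{-j\alpha}\|f\|_r .
\]
This also holds for $j=0$, because $\sum_{j\ge0}T_j$ is bounded by Lemma~\ref{lem:LP}.

Now let $\tau=(\tau_1,\dots,\tau_n)\in(0,1)^n$ and $\bj=(j_1,\dots,j_n)$. Write $|\bj|=\sum j_i$, $\phi_R^{\bj,\tau}=\bigotimes_i\phi_{I_i}^{j_i}$, and
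\[
G^{\bj,\tau}a=\Big(\sum_R|\langle a,\phi_R^{\bj,\tau}\rangle|^2\chi_{\Delta_R}\Big)^{1/2}.
\]
For every $\tau$, the expansion above and the tensor principle give
\begin{equation}\label{step1}
\langle a,\phi_R\rangle=\sum_{\bj}\langle a,\phi_R^{\bj,\tau}\rangle,\qquad\|G^{\bj,\tau}a\|_r\lesssim2^{-\alpha|\bj|}\|a\|_r .
\end{equation}

\smallskip
\emph{Step 2: the coarse terms usually vanish.} For each side $B$ fix $x_B\in B$, and let $B^*=\Delta(x_B,C\mu(B))$. Here $C$ is so large that $B^*\supset\Delta(y,\mu(B))$ for all $y\in B$. Let $\Omega^*$ be the union of the rectangles $B_1^*\times\dots\times B_n^*$ arising from $\cP$. Since $\mu(B^*)\lesssim\mu(B)$, we have $M_s\chi_\Omega\gtrsim1$ on $\Omega^*$, and hence $\mu(\Omega^*)\lesssim\mu(\Omega)$.

Let $\Delta_I^{**}=\Delta(x_I,C'2^{k_I})$ with a sufficiently large $C'$, and set
\[
\epsilon_R=\frac{\mu(\Omega^*\cap\Delta_R^{**})}{\mu(\Delta_R^{**})}.
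\]
We claim that
\begin{equation}\label{prob}
\big|\{\tau\in(0,1)^n:\langle a,\phi_R^{\bj,\tau}\rangle\ne0\}\big|\le C_0\,2^{|\bj|}\epsilon_R .
\end{equation}

Fix $R$ and $\bj$, and write $k_i=k_{I_i}$. For a side $B$ in the $i$th factor, let $\Theta_i(B)$ be the set of $\tau_i$ for which a member of $\Pi_{k_i-j_i}^{\tau_i}$ splits $B$, provided that $B$ meets $\Delta_{I_i}^*$. Otherwise let $\Theta_i(B)$ be empty. For every family $\cF$ of such sides,
\begin{equation}\label{one}
\Big|\bigcup_{B\in\cF}\Theta_i(B)\Big|\lesssim2^{j_i-k_i}\mu_i\Big(\Delta_{I_i}^{**}\cap\bigcup_{B\in\cF}B^*\Big).
\end{equation}
To see this, discard the sides that miss $\Delta_{I_i}^*$. Suppose a remaining side $B$ has measure at least $2^{k_i}$, and take $y\in B\cap\Delta_{I_i}^*$. Then $\Delta(y,2^{k_i})\subset B^*\cap\Delta_{I_i}^{**}$, so the right side of \eqref{one} is $\gtrsim1$. If there is no such side, all remaining sides lie in $\Delta_{I_i}^{**}$, and Lemma~\ref{lem:cut}(b) applies.

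For $0\le m\le n$ define
\[
Z_m=\bigcup_{B_1\times\dots\times B_n\in\cP}\ \prod_{i\le m}\Theta_i(B_i)\times\prod_{i>m}\big(B_i^*\cap\Delta_{I_i}^{**}\big).
\]
We measure these sets with Lebesgue measure in the first $m$ coordinates and with the $\mu_i$ in the others. Freeze all coordinates except the $m$th. The sections of $Z_m$ and $Z_{m-1}$ are then the two sets in \eqref{one}, for one and the same family $\cF$. By Fubini's theorem, the measure of $Z_m$ is at most $C2^{j_m-k_m}$ times that of $Z_{m-1}$. Since $Z_0=\Omega^*\cap\Delta_R^{**}$ and $\mu(\Delta_R^{**})\sim2^{k_1+\dots+k_n}$, we obtain $|Z_n|\lesssim2^{|\bj|}\epsilon_R$.

If $\tau\notin Z_n$, then $\phi_R^{\bj,\tau}$ is a finite linear combination of indicators of bounded product sets that split no rectangle of $\cP$. By the cancellation condition, $\langle a,\phi_R^{\bj,\tau}\rangle=0$. This proves \eqref{prob}.

\smallskip
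\emph{Step 3: a pointwise estimate.} Choose $\gamma$ and $\kappa>0$ with $1/p-1<\gamma$ and $(1+\kappa)\gamma<\alpha$. Choose $c>0$ so that $cC_0\sum_{\bj}2^{-\kappa|\bj|}\le1/2$, and let
\[
J_R=\{\bj:2^{(1+\kappa)|\bj|}\epsilon_R\le c\}.
\]
By \eqref{prob}, there is a set of $\tau$ of measure at least $1/2$ on which all terms of \eqref{step1} with $\bj\in J_R$ vanish. Integrating over this set gives
\begin{align*}
|\langle a,\phi_R\rangle|&\le2\sum_{\bj\notin J_R}\int_{(0,1)^n}|\langle a,\phi_R^{\bj,\tau}\rangle|\,d\tau\\
&\lesssim\epsilon_R^\gamma\sum_{\bj}2^{(1+\kappa)\gamma|\bj|}\int_{(0,1)^n}|\langle a,\phi_R^{\bj,\tau}\rangle|\,d\tau .
\end{align*}
On $\Delta_R$ we have $\epsilon_R\le M_s\chi_{\Omega^*}$. By Minkowski's inequality,
\[
Ga\lesssim(M_s\chi_{\Omega^*})^\gamma\,\Phi,\qquad\Phi=\sum_{\bj}2^{(1+\kappa)\gamma|\bj|}\int_{(0,1)^n}G^{\bj,\tau}a\,d\tau,
\]
and $\|\Phi\|_r\lesssim\|a\|_r$ by \eqref{step1}.

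Finally, take $r\in(1,q]$ so close to $1$ that $1/u:=1/p-1/r<\gamma$. Then $M_s$ is bounded on $L^{\gamma u}$. Since $a$ vanishes off $\Omega$, two applications of H\"older's inequality yield
\[
\|Ga\|_p\lesssim\|M_s\chi_{\Omega^*}\|_{\gamma u}^\gamma\,\|a\|_r\lesssim\mu(\Omega)^{1/p-1/r}\|a\|_r\le\mu(\Omega)^{1/p-1/q}\|a\|_q .\qedhere
\]
\end{proof}

\section{Atomic product Hardy spaces}\label{sec:atomic}

\subsection{Corollaries of the main theorem}
We first deduce the corollaries. We use one feature of the proof of (iii) given below: each atom constructed there is an $L^q$-limit of finite sums of particles on its rectangles.

\begin{proof}[Proof of Corollary A]
The first assertion follows from Lemma~\ref{lem:balls} and the Main Theorem.

For \eqref{holder}, cover $\supp A$ by finitely many open boxes whose union has measure at most $2|\supp A|$. A smooth partition of unity writes $\partial_1\cdots\partial_nA$ as a finite sum of particles on these boxes, so (i) applies.

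Conversely, the particles on an open box $P$ lie in the closed span of the tensor products of smooth mean-zero functions compactly supported in its sides. These products belong to $\partial_1\cdots\partial_nC_c^\infty(P)$. Thus for an atom $a$ from (iii) there are $A_m\in C_c^\infty(\Omega)$ with
\[
\|a-\partial_1\cdots\partial_nA_m\|_q\le2^{-m}|\Omega|^{1/q-1/p}.
\]
Telescoping expresses $a$ through functions of the required form, with coefficients $O(2^{-m})$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $S$ and $S'$ be the square functions of two choices of bases, and let $f\in L^2$ with $Sf\in L^p$. Decompose $f$ by (iii), with convergence in $L^2$. Part (i) for $S'$ and Fatou's lemma give $\|S'f\|_p\lesssim\|Sf\|_p$. By symmetry and density the two spaces coincide. The remaining assertions are immediate from (iii).
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $q=s'$, and let $\E_{B_i}$ denote averaging over $B_i$ in the $i$th variable. The particles on $P=\prod B_i$ form the range of the projection $\prod_i(\mathrm{Id}-\E_{B_i})$ on $L^q(P)$. So the functions $g$ in \eqref{osc} are exactly the elements of $L^s(\Omega)$ that annihilate all particles on rectangles of $\cP$.

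By the Hahn--Banach theorem, $\inf_g\|b-g\|_{L^s(\Omega)}$ is the norm of $b$ as a functional on the span of these particles in $L^q$. By (i), this norm is $\lesssim\mu(\Omega)^{1/p-1/q}\|b\|_{\mathrm{CMO}^p}$.

Conversely, the right side of \eqref{osc} bounds $|\int ab\,d\mu|$ for each atom $a$ from (iii), by approximation. Apply this to a decomposition of $f\in H^p\cap L^q$ that converges in $L^q$.

On $\R\times\dots\times\R$, the solutions of $\partial_1\cdots\partial_ng=0$ in $\Omega$ form the annihilator of $\partial_1\cdots\partial_nC_c^\infty(\Omega)$. The same argument applies, by Corollary~A and its proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of \textup{(i)}]
By \eqref{dom} and Theorem~\ref{thm:key},
\[
\|Sa\|_p^p\le\sum_\nu w_\nu^p\|G_\nu a\|_p^p\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
By (i), every atomic series with $\sum|\lambda_j|^p<\infty$ converges in $H^p$, and its sum has quasi-norm $\lesssim(\sum|\lambda_j|^p)^{1/p}$.

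Conversely, let $f=\sum c_R\psi_R\in H^p$ and $\Omega_j=\{Sf>2^j\}$. If $c_R\ne0$, then $0<Sf<\infty$ almost everywhere on $E_R$. So $R$ lies in exactly one of the classes
\[
\mathcal R_j=\{R:c_R\ne0,\ \mu(E_R\cap\Omega_j)>|R|/2\ge\mu(E_R\cap\Omega_{j+1})\}.
\]
Put $f_j=\sum_{R\in\mathcal R_j}c_R\psi_R$. By dominated convergence, $f=\sum_jf_j$ in $H^p$.

On $\widetilde\Omega_j=\bigcup_{R\in\mathcal R_j}E_R$ we have $M_s\chi_{\Omega_j}\gtrsim1$, so $\mu(\widetilde\Omega_j)\lesssim\mu(\Omega_j)$. Also $\chi_{E_R}\lesssim M_s\chi_{E_R\setminus\Omega_{j+1}}$ for $R\in\mathcal R_j$. The Fefferman--Stein inequality gives
\begin{equation}\label{level}
\|Sf_j\|_q\lesssim\|\chi_{\widetilde\Omega_j\setminus\Omega_{j+1}}Sf\|_q\lesssim2^j\mu(\Omega_j)^{1/q}.
\end{equation}

For $R\in\mathcal I_\nu$, enclose each side of $\Delta_{R,\nu}$ in a set of comparable measure from the covering collection. This gives a rectangle $P_{R,\nu}$. Call the $n$-tuple of families used its \emph{type}; there are finitely many types. For each type $t$ let
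\[
g_{j,\nu,t}=w_\nu\sum c_R|R|^{1/2}\phi_{R,\nu},
\]
where the sum is over those $R\in\mathcal R_j\cap\mathcal I_\nu$ for which $P_{R,\nu}$ has type $t$.

The summands are particles on the rectangles $P_{R,\nu}$. By \eqref{syn} and \eqref{level}, the series converges unconditionally in $L^q$, and every sub-sum has norm $\lesssim w_\nu2^j\mu(\Omega_j)^{1/q}$. On the union of these rectangles we have $M_s\chi_{\Omega_j}\gtrsim L_\nu^{-1}$, so the union has measure $\lesssim L_\nu^2\mu(\Omega_j)$. Consequently $g_{j,\nu,t}$ is a $(p,q)$-atom multiplied by
\[
\lambda_{j,\nu,t}=Cw_\nu L_\nu^{2/p}\,2^j\mu(\Omega_j)^{1/p}.
\]
By Lemma~\ref{lem:blocks},
\[
\sum_{j,\nu,t}\lambda_{j,\nu,t}^p\lesssim\sum_j2^{jp}\mu(\Omega_j)\lesssim\|f\|_{H^p}^p .
\]
For each $j$ we have $\sum_{\nu,t}g_{j,\nu,t}=f_j$ in $L^q$, and therefore also in $H^p$. So the whole series converges to $f$ in $H^p$.

Finally, suppose $f\in L^r$. For fixed $\nu$, \eqref{syn} shows that $\sum_{j,t}g_{j,\nu,t}$ converges unconditionally in $L^r$, with all sub-sums of norm $\lesssim w_\nu\|Sf\|_r$. Since $\sum w_\nu<\infty$, the whole series converges unconditionally in $L^r$. Comparing coefficients shows that its sum is $f$.
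\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
First let $n=1$. There are chains in $\cB$ whose unions $U$ have arbitrarily large ratio
\[
K=D/\mu(U),\qquad D=\diam_\rho U.
\]
Passing to a subchain of consecutive members, we may assume that no such subchain has a larger ratio. Choose $x,y\in U$ with $\rho(x,y)\ge D/2$, and a small constant $c>0$ depending only on the space.

Start at a member containing $x$ and move along the chain towards a member containing $y$. Stop at the first member not contained in $\Delta(x,cD)$, and let $U_x$ be the union of the members visited. Its diameter is at least $cD$, so maximality gives $\mu(U_x)\ge c\mu(U)$. Each member visited meets $\Delta(x,cD)$ and has diameter $O(D/K)$. Define $U_y$ symmetrically. For small $c$ and large $K$, the sets $U_x$ and $U_y$ are at $\rho$-distance $\gtrsim D$. Put
\[
a=\frac{\chi_{U_x}}{\mu(U_x)}-\frac{\chi_{U_y}}{\mu(U_y)}.
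\]
A set that splits no member of the chain either contains $U$ or misses it. Hence a fixed multiple of $\mu(U)^{1-1/p}a$ is a $(p,q)$-atom.

Let $b=\max\{\log M\chi_{U_x},-\log K\}$. This function is bounded, and its BMO norm is $O(1)$ by the Coifman--Rochberg theorem \cite{CR}. It vanishes almost everywhere on $U_x$. On $U_y$ we have $M\chi_{U_x}\lesssim1/K$, so $b\le C-\log K$ there. Therefore $\int ab\,d\mu\ge\log K-C$.

Now decompose $a$ by (iii) into $(1,2)$-atoms built on dyadic systems. Each such atom has integral zero on every maximal cube of its family. By the John--Nirenberg inequality, its pairing with $b$ is $O(1)$. The series converges in $L^1$, and so $\|Sa\|_1\gtrsim\log K$ for large $K$.

Define $\theta\in(0,1]$ by $1=\theta/p+(1-\theta)/2$. Then $\|Sa\|_1\le\|Sa\|_p^\theta\|Sa\|_2^{1-\theta}$, and $\|Sa\|_2\sim\mu(U)^{-1/2}$. It follows that
\[
\mu(U)^{1-1/p}\|Sa\|_p\gtrsim(\log K)^{1/\theta}\longrightarrow\infty .
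\]

For general $n$, take the tensor product of $a$ with a fixed nonzero atom on a single cell in each of the other variables. This is a multiple of a product atom, with the same normalization up to a constant, and its square function factors.
\end{proof}

\begin{remark}\label{rem}
The atoms constructed in (iii) have a stronger property: they are unconditional sums of H\"older continuous particles, and every sub-sum has $L^q$ norm at most $\mu(\Omega)^{1/q-1/p}$. Averaging over signs shows that, for $q\ge2$, they satisfy \eqref{feff} for any grouping of the particles. So the decomposition loses nothing by the weaker definition.

Conversely, consider an unconditional sum of particles on products of arbitrary balls, with this bound on all sub-sums. Enclose the balls in adjacent dyadic cubes and sort the particles by type. This enlarges $\mu(\Omega)$ by a bounded factor and writes the function as a sum of boundedly many bounded multiples of atoms. By (i), such functions are bounded in $H^p$ for every $n$.
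\end{remark}

\subsection{Two examples}

The atoms of \cite{CF} have integral zero on each component of each horizontal and vertical slice of $\Omega$. This cannot serve as the cancellation condition.

\begin{example}
Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $g(x)=x(1-x)$ and let $\epsilon$ be small. Define $A(x,y)=\vartheta(g(x)g(y)/\epsilon)$ on the unit square and $A=0$ elsewhere. Put
\[
a=\partial_x\partial_yA,\qquad\Omega=\{(x,y)\in(0,1)^2:g(x)g(y)<3\epsilon\}.
\]
Since $\nabla A$ is supported in $\Omega$, so is $a$, and $a$ has integral zero on every component of every slice. Direct differentiation gives $\|a\|_\infty\lesssim1/\epsilon$, while $|\Omega|\lesssim\epsilon\log(1/\epsilon)$. However, $\log|x|\log|y|$ belongs to product BMO, and therefore
\[
\|a\|_{H^1(\R\times\R)}\gtrsim\iint\frac{A(x,y)}{xy}\,dx\,dy\gtrsim\log^2(1/\epsilon).
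\]
Thus $\|a\|_{H^1}/(|\Omega|\,\|a\|_\infty)$ is unbounded. The primitive $A$ equals $1$ on the hole enclosed by $\Omega$, which condition (3) forbids.
\end{example}

The second example shows that, for three factors, the bound on $\|a\|_q$ and \eqref{feff} together do not control the $H^1$ norm.

\begin{example}
Let $\X=\R^2\times\R\times\R$ and $1<q<\infty$. For $L\ge4$ a power of $2$, let $U\subset\R^2$ be the union of $Q=[0,1)^2$, $Q'=Q+(L,0)$ and the strip $[1,L)\times[0,1/L)$. Its maximal dyadic squares form a row $Q=Q_0,Q_1,\dots,Q_m=Q'$. Telescoping the normalized indicators of these squares writes
\[
u=\chi_Q-\chi_{Q'}=\sum_iu_i,
\]
where each $u_i$ has mean zero and is supported in $U\cap3Q_i$. Pairing with $\log|x|$ gives $\|u\|_{H^1(\R^2)}\gtrsim\log L$.

Next take the $2^N$ Hammersley points $(\sum_{i=1}^Nt_i2^{-i},\sum_{i=1}^Nt_{N+1-i}2^{-i})$, $t\in\{0,1\}^N$. Every dyadic rectangle in $[0,1)^2$ of area $2^{-N}$ contains exactly one of them. Let $V$ be $[0,1)^2$ with the dyadic squares of side $2^{-N-1}$ containing these points removed.

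The dyadic rectangles in $[0,1)^2$ of area $2^{-N-1}$ have $N+2$ shapes. For each shape, half of them contain none of the points. Let $\mathcal R$ be the family of these empty rectangles; they are maximal in $V$. Let $w$ be the $\pm1$ checkerboard of mesh $2^{-N-2}$, and put
\[
v_R=\frac{w\chi_R}{N+2},\qquad v=\sum_{R\in\mathcal R}v_R.
\]
Each $v_R$ has mean zero in both variables. Moreover,
\[
|v|\le1,\qquad\|v\|_{H^1(\R\times\R)}\gtrsim\|v\|_1=\tfrac12,\qquad\sum_R\|v_R\|_q^q=\tfrac12(N+2)^{1-q}.
\]

Let $\Omega$ be an open neighbourhood of $U\times V$, so close to it in measure that $|\Omega|\sim1$ and the rectangles $Q_i\times R$ remain maximal. Then $a=u\otimes v=\sum_{i,R}u_i\otimes v_R$ is a sum of particles on the triples of maximal rectangles of $\Omega$, and $\|a\|_q\le2$. If $N$ is large compared with $L$, then
\[
\sum_{i,R}\|u_i\otimes v_R\|_q^q\le1 .
\]
Nevertheless, $\|a\|_{H^1(\X)}=\|u\|_{H^1}\|v\|_{H^1}\gtrsim\log L$.
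\end{example}

\begin{thebibliography}{HLPW}

\bibitem[AM]{AM} R. Alvarado and M. Mitrea, \emph{Hardy spaces on Ahlfors-regular quasi metric spaces}, Lecture Notes in Math. 2142, Springer, 2015.

\bibitem[AH]{AH} P. Auscher and T. Hyt\"onen, \emph{Orthonormal bases of regular wavelets in spaces of homogeneous type}, Appl. Comput. Harmon. Anal. 34 (2013), 266--296; addendum, ibid. 39 (2015), 568--569.

\bibitem[Be]{Be} A. Bernard, \emph{Espaces $H^1$ de martingales \`a deux indices. Dualit\'e avec les martingales de type BMO}, Bull. Sci. Math. 103 (1979), 297--303.

\bibitem[Bu]{Bu} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem[Ca]{Ca} L. Carleson, \emph{A counterexample for measures bounded on $H^p$ for the bi-disc}, Mittag-Leffler Report No. 7, 1974.

\bibitem[CF]{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. 112 (1980), 179--201.

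\bibitem[CR]{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem[F]{F} R. Fefferman, \emph{Calder\'on--Zygmund theory for product domains: $H^p$ spaces}, Proc. Nat. Acad. Sci. U.S.A. 83 (1986), 840--843.

\bibitem[GLY]{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. 104 (2009), 296--310.

\bibitem[HLL]{HLL} Y. Han, J. Li and C.-C. Lin, \emph{Criterion of the $L^2$ boundedness and sharp endpoint estimates for singular integral operators on product spaces of homogeneous type}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 16 (2016), 845--907.

\bibitem[HLPW]{HLPW} Y. Han, J. Li, M. C. Pereyra and L. A. Ward, \emph{Atomic decomposition of product Hardy spaces via wavelet bases on spaces of homogeneous type}, New York J. Math. 27 (2021), 1173--1239; arXiv:1810.03788.

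\bibitem[HLW]{HLW} Y. Han, J. Li and L. A. Ward, \emph{Hardy space theory on spaces of homogeneous type via orthonormal wavelet bases}, Appl. Comput. Harmon. Anal. 45 (2018), 120--169.

\bibitem[HYZ]{HYZ} Z. He, D. Yang and T. Zheng, \emph{Product Hardy spaces on spaces of homogeneous type: discrete product Calder\'on-type reproducing formula, atomic characterization, and product Calder\'on--Zygmund operators}, arXiv:2602.17031.

\bibitem[HK]{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012), 1--33.

\bibitem[HT]{HT} T. Hyt\"onen and O. Tapiola, \emph{Almost Lipschitz-continuous wavelets in metric spaces via a new randomization of dyadic cubes}, J. Approx. Theory 185 (2014), 12--30.

\bibitem[J]{J} J.-L. Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. 96 (1986), 593--598.

\bibitem[KLPW]{KLPW} A. Kairema, J. Li, M. C. Pereyra and L. A. Ward, \emph{Haar bases on quasi-metric measure spaces, and dyadic structure theorems for function spaces on product spaces of homogeneous type}, J. Funct. Anal. 271 (2016), 1793--1843.

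\bibitem[LN]{LN} J. R. Lee and A. Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. 160 (2005), 59--95.

\bibitem[LLWW]{LLWW} J. Li, C.-W. Liang, B. D. Wick and L. Wu, \emph{Fefferman--Stein distribution inequalities on products of spaces of homogeneous type}, arXiv:2612.33986.

\bibitem[MS]{MS} R. A. Mac\'{\i}as and C. Segovia, \emph{Lipschitz functions on spaces of homogeneous type}, Adv. Math. 33 (1979), 257--270.

\bibitem[NS]{NS} A. Nagel and E. M. Stein, \emph{On the product theory of singular integrals}, Rev. Mat. Iberoamericana 20 (2004), 531--561.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem[P]{P} J. Pipher, \emph{Journ\'e's covering lemma and its extension to higher dimensions}, Duke Math. J. 53 (1986), 683--690.

\end{thebibliography}

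\end{document}
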